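# Ordering of a Heisenberg spin glass with random anisotropy under arbitrarily strong field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous results are reported on the mean field Heisenberg spin glass with exchange $J$ and Dzyaloshinskii-Moriya anisotropy $D$ in a uniform field $H$. For $0<D<J$, replica symmetry is broken at low temperature in every field. At high field the phase boundary obeys $\ln(J/T_c)\sim K(H/J)\exp(H^2/2J^2)$, with an explicit constant $K$. For $D=J$ the replicon condition gives the whole phase diagram, and the ordered phase ends at a finite field. These results follow from a necessary and sufficient single-spin criterion for replica symmetry.

&nbsp;

In the infinite range Ising spin glass, replica symmetry breaking (RSB) sets in on the de Almeida-Thouless line [1]. This is now a theorem: Toninelli proved RSB below the line [2], and Lopatto proved replica symmetry up to it [3]. For isotropic Heisenberg spins, replica theory predicts transverse freezing on the Gabay-Toulouse line [4]. Real alloys also have random Dzyaloshinskii-Moriya (DM) couplings, which remove the transverse symmetry. Kotliar and Sompolinsky found the resulting crossover between the two lines near the zero field transition [5]. Petit, Fruchter and Campbell measured transverse irreversibility in **Au**Fe up to 7 T [6]. They argued from its qualitative agreement with this picture that order survives strong fields, contrary to the droplet scenario [7].

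The high field part of the theoretical diagram has, to our knowledge, not been determined. DM couplings produce random transverse fields, and Heisenberg spins in a random field order only below a finite critical field, even at $T=0$ [8]. One might therefore expect any anisotropy to cut off the ordered phase. Existing rigorous work on vector spins gives variational formulas and high temperature results [9], which do not decide the question. Here we prove that there is no cutoff for $0<D<J$, and we locate the boundary at high field. The reason is that the Onsager reaction creates an easy plane, so that rare spins with a weak local field respond like XY spins.

We study $N$ unit vectors $S_i\in\mathbb R^3$ with energy

$$\mathcal H=-\frac1{\sqrt N}\sum_{i<j}\big[Jg_{ij}\,S_i\cdot S_j+D\,d_{ij}\cdot(S_i\wedge S_j)\big]-H\sum_i e\cdot S_i .$$

The $g_{ij}$ and the components of $d_{ij}$ are independent standard Gaussians, and $e=e_3$. Throughout, $J=1$, $0<D\le1$, $H>0$, $a=1-D^2$ and $\beta=1/T$. Let $\Phi_N=(T/N)\,\mathbb E\ln\int e^{-\beta\mathcal H}dS$, where $dS$ is the uniform probability measure.

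Up to a centered spin independent constant, the interaction part of $-\mathcal H$ has the law of

$$U(S)=2^{-1/2}\sum_{\alpha=0}^3\sum_{i,j}W^\alpha_{ij}\,S_i\cdot\tau_\alpha S_j .$$

Here the $W^\alpha_{ij}$ are independent $\mathcal N(0,1/N)$ variables, $\tau_0=I$, and $\tau_\alpha v=De_\alpha\wedge v$ for $\alpha\ge1$. Write $R\cdot R'=\operatorname{tr}R^{\mathsf T}R'$ and $R_{SS'}=N^{-1}\sum_iS_iS_i'^{\mathsf T}$. Then $\mathbb E\,U(S)U(S')=\frac N2B(R_{SS'})$, where

$$B(R)=R\cdot LR,\qquad LR=\sum_\alpha\tau_\alpha R\tau_\alpha^{\mathsf T}=R+D^2\big[(\operatorname{tr}R)I-R^{\mathsf T}\big].$$

Since $D\le1$, the form $B$ is nonnegative, and $B(R)=0$ only if $LR=0$. On symmetric matrices $LR=aR+D^2(\operatorname{tr}R)I$, so $L$ preserves the matrix order $\preceq$.

A single spin in a field $h$, with symmetric reaction matrix $\Lambda$, is described by

$$f(h,\Lambda)=T\ln\int e^{\beta(h\cdot S+S\cdot\Lambda S/2)}dS .$$

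Call its Gibbs measure $\mu_{h,\Lambda}$. Its magnetization is $m=\nabla_hf=\langle S\rangle$ and its susceptibility is $X=\nabla_h^2f=\beta\operatorname{Cov}S$. For symmetric $q,\chi$ with $Lq\succeq0$, put $\gamma=Lq$, $\Lambda=L\chi$ and $h=He+z$, where $z\sim\mathcal N(0,\gamma)$. Define

$$P(q,\chi)=\mathbb Ef(h,\Lambda)-\tfrac12\chi\cdot Lq-\tfrac T4B(\chi),\qquad 
\Phi_{RS}=\sup_{Q\in\mathcal Q}\ \inf_{Lq\succeq0}P\big(q,\beta(Q-q)\big),\tag{1}$$

where $\mathcal Q=\{Q\succeq0,\ \operatorname{tr}Q=1\}$ is the set of self-overlaps. As in Refs. [2,3], *replica symmetry* means $\Phi_N\to\Phi_{RS}$, and *RSB* means $\limsup\Phi_N<\Phi_{RS}$. A *solution* is a pair satisfying the stationarity equations

$$q=\mathbb E\,mm^{\mathsf T},\qquad\chi=\mathbb E\,X .\tag{2}$$

**Theorem 1.** *If $0<D<1$, then for every $H>0$ there is RSB at all sufficiently low temperatures.*

**Theorem 2.** *Fix $0<D<1$ and $0<\varepsilon<1$, and put*

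$$\lambda=\frac{\ln(1/T)}{K\,H\,e^{H^2/2}},\qquad K=\sqrt{\frac\pi2}\;\frac{a^2D^2e^{aD^2}}{(1+D^2)(a\cosh a-\sinh a)} .\tag{3}$$

*For all sufficiently large $H$ and all $T\le1$, there is replica symmetry if $\lambda\le1-\varepsilon$ and RSB if $\lambda\ge1+\varepsilon$.*

**Theorem 3.** *Let $D=1$ and $\ell(t)=\coth t-1/t$. Replica symmetry holds if and only if, for some $v\in(0,1]$,*

$$v=\mathbb E\,\ell(t)^2,\qquad\beta^2\,\mathbb E\big[\ell'(t)^2+2\ell(t)^2/t^2\big]\le1,\tag{4}$$

*where $t=\beta|h|$ and $h\sim\mathcal N(He,vI)$. In particular it holds at every temperature if $H\ge2$. At sufficiently low temperature there is RSB if $H<H_*$ and replica symmetry if $H>H_*$, where $H_*\approx1.5$ solves $\int_0^1e^{-H^2(1-s^2)/2}ds=\frac12$.*

We will first describe the criterion behind all three results. Take a solution and a matrix $\rho\succeq0$. Draw $h$, then draw $S$ from $\mu_{h,\Lambda}$, and observe

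$$y=h+\rho S+(T\rho)^{1/2}Z,$$

with $Z$ standard Gaussian. Given $h$ and $y$, the spin has law $\mu_{y,\Lambda-\rho}$. Denote its magnetization and susceptibility by $m_\rho$ and $X_\rho$.

Replace $\rho$ by $s\rho$ and $(T\rho)^{1/2}Z$ by $(T\rho)^{1/2}$ times a Brownian motion at time $s$. Then $m_{s\rho}$ is a martingale with diffusion matrix $X_{s\rho}(T\rho)^{1/2}$, so

$$G(\rho):=\beta\,\mathbb E(m_\rho-m)(m_\rho-m)^{\mathsf T}=\chi-\mathbb EX_\rho=\int_0^1\mathbb E\,X_{s\rho}\,\rho\,X_{s\rho}\,ds .\tag{5}$$

The map $G$ preserves order, since a larger $\rho$ gives a more informative observation.

Let $\psi(\rho)$ be the mean relative entropy of the law of $y$ given $h$ with respect to $\mathcal N(h+\rho m,T\rho)$. The standard identity for Gaussian channels [10] reads $\nabla\psi=G/2$. For $r\succeq0$ define

$$\Delta(r)=\psi(Lr)-\tfrac14B(r).$$

**Proposition.** *We always have $\limsup\Phi_N\le\Phi_{RS}$. Moreover:*

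*(i) If $\limsup\Phi_N=\Phi_{RS}$, some solution has $P=\Phi_{RS}$ and $\Delta\le0$ everywhere.*

*(ii) Any solution with $\Delta\le0$ everywhere satisfies $\liminf\Phi_N\ge P$.*

So replica symmetry holds exactly when some solution has $P=\Phi_{RS}$ and $\Delta\le0$. Otherwise there is RSB. Criteria of this kind are known for Ising spins [11].

Two consequences of the definition of $\Delta$ will be used. First, expanding at $r=0$ shows that $\Delta\le0$ implies the replicon condition

$$\mathbb E\operatorname{tr}(\rho X\rho X)\le B(r)\qquad(r\succeq0,\ \rho=Lr).\tag{6}$$

Second, $\Delta\le0$ holds if $r=G(Lr)$ has no nonzero solution. Indeed $\psi$ grows at most linearly, so $\Delta$ has a maximizer $r$. Its derivative towards $r'=G(Lr)$ is $\frac12B(r'-r)$. Hence $Lr'=Lr$, and $r'$ is a fixed point with $\Delta(r')=\Delta(r)$.

To prove (i) we follow Toninelli's idea [2], treating the self-overlap as in Ref. [12]. For symmetric $Q$, define $\Phi_N(Q)$ by replacing $U(S)$ with $U(S)-\frac{N\beta}4B(R_{SS}-Q)$. Then $\Phi_N(Q)\le\Phi_N$, and $\Phi_N(Q)+\frac\beta4B(Q)$ is convex. A finite net in $\mathcal Q$ and Gaussian concentration give $\Phi_N=\max_{\mathcal Q}\Phi_N(Q)+o(1)$.

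Take $0<\theta<1$, $r\succeq0$, $\rho=Lr$ and $\Lambda=\beta L(Q-q)$. Guerra's one step interpolation [13] gives

$$\Phi_N(Q)\le\frac T\theta\,\mathbb E\ln\mathbb E_Z\,e^{\beta\theta f(h+(T\rho)^{1/2}Z,\ \Lambda-\rho)}+\frac\beta4\big[\theta B(q)+(1-\theta)B(q+Tr)-B(Q)\big].\tag{7}$$

In this interpolation $U$ is replaced by Gaussian fields attached to states with Poisson-Dirichlet weights of parameter $\theta$. The fields have covariance $Lq_{12}$, where $q_{12}=q+Tr$ within a state and $q_{12}=q$ between states. Subtracting half the variance of each Gaussian exponent cancels the one replica terms. The derivative along the interpolation is then $\frac\beta4\mathbb E\langle B(q_{12})-B(R_{12}-q_{12})\rangle$. Two replicas share a state with probability $1-\theta$, so $B\ge0$ gives (7).

At $r=0$, and also at $\theta=1$, the right side of (7) equals $P(q,\beta(Q-q))$. This proves $\limsup\Phi_N\le\Phi_{RS}$.

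Suppose that equality holds. Along a subsequence, $\Phi_N\to\Phi_{RS}$ and $\Phi_N(\cdot)$ converges locally uniformly to a function $\Phi(\cdot)$. This function attains its global maximum $\Phi_{RS}$ at some $Q\in\mathcal Q$. At this $Q$ the infimum in (1) must equal $\Phi_{RS}$. It is attained, because the function grows quadratically in $Lq$.

At a minimizer, the derivative towards $q'=\mathbb Emm^{\mathsf T}$ is $-\frac\beta2B(q'-q)$. Thus $Lq'=Lq$, and we may replace $q$ by $q'$. The smooth function $P(q,\beta(\,\cdot-q))$ touches $\Phi$ from above at $Q$. Since $\Phi$ is semiconvex and maximal there, the gradient of this smooth function vanishes. This says $L(\mathbb E\langle SS^{\mathsf T}\rangle-Q)=0$. Therefore $(q,\mathbb EX)$ is a solution with $P=\Phi_{RS}$.

Finally, the $\theta$ derivative of the right side of (7) at $\theta=1$ is

$$T\big[\psi(\rho)+\tfrac\beta2\rho\cdot q\big]-\tfrac\beta4\big[B(q+Tr)-B(q)\big]=T\Delta(r).$$

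If it were positive, taking $\theta$ slightly below 1 would give $\Phi(Q)<\Phi_{RS}$. This proves (i).

For (ii) we condition on approximate solutions of the Thouless-Anderson-Palmer equations, as in Refs. [14,15]. We replace the second moment calculation used there by a planting argument of the type found in Ref. [16]. Write $U(S)=\frac12S\cdot MS$, with $M$ a symmetric $3N\times3N$ matrix. Start from independent $z^0_i\sim\mathcal N(0,\gamma)$ and $m^{-1}=0$, and iterate

$$m_i^k=m(He+z_i^k,\Lambda),\qquad z^{k+1}=Mm^k-\Lambda m^{k-1}.$$

We use Yang's master theorem [17]. It concerns finitely many multiplications by independent matrices $W$ with $\mathcal N(0,1/N)$ entries, or by their transposes, alternating with polynomially bounded coordinatewise maps. It states that empirical averages of polynomially bounded functions of the coordinates converge almost surely. For smooth maps, a coordinate of $Wu$ becomes

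$$\widehat{Wu}+\sum_vv\;\mathbb E\,\frac{\partial u}{\partial\,\widehat{W^{\mathsf T}v}},$$

where the sum runs over earlier products $W^{\mathsf T}v$. The hatted variables are centered Gaussians with $\mathbb E\,\widehat{Wu}\,\widehat{Wu'}=\mathbb Euu'$. Those belonging to different matrices, to a matrix and its transpose, and to the Gaussian initial data are independent.

In our iteration the reaction terms sum to $(L\chi)m^{k-1}$ and are cancelled. The limiting $z^k$ are therefore jointly Gaussian, each with covariance $\gamma$, and

$$\mathbb Ez^{k+1}(z^{l+1})^{\mathsf T}=L\,\mathbb Em^k(m^l)^{\mathsf T}.$$

For $0\preceq c\preceq q$, let $\Gamma(c)=\mathbb Em(h)m(h')^{\mathsf T}$, where $h,h'$ are copies of the field with cross covariance $Lc$. This is the second moment of the conditional mean of $m$ given the shared Gaussian part, so $\Gamma$ preserves order. The matrices $c_k=\mathbb Em^{k+1}(m^k)^{\mathsf T}$ obey $c_0=\Gamma(0)$ and $c_{k+1}=\Gamma(c_k)$. They increase to a fixed point $q-r$ with $r\succeq0$.

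If $r\ne0$, then $\rho=Lr$ is positive definite. Apply the Gaussian Poincaré inequality to the unshared part of the field. It is strict, because $m$ is bounded and nonconstant, and it gives $B(r)=\rho\cdot r<\mathbb E\operatorname{tr}(\rho X\rho X)$. This contradicts (6), so $c_k\to q$.

Given $\eta>0$, we can therefore fix $k$ such that $m=m^k$ and $z=z^k$ satisfy $|Mm-z-\Lambda m|\le\eta\sqrt N$ with probability tending to one. Put $h_i=He+z_i$, $\mu=\bigotimes_i\mu_{h_i,\Lambda}$ and $x=S-m$. Expanding $U$ about $m$ gives

$$\int e^{\beta(U(S)+H\sum_ie\cdot S_i)}dS=e^{\beta\sum_if(h_i,\Lambda)-\beta z\cdot m/2+O(\eta N)}\int e^{\beta[U(x)-x\cdot\Lambda x/2]}d\mu .\tag{8}$$

Here $z\cdot m/N\to\chi\cdot Lq$, by Gaussian integration by parts.

Let $\Pi$ project $\mathbb R^N$ onto the span of the components of $m^0,\dots,m^k$, and let $\Pi^\perp=1-\Pi$. Condition on $z^0$ and on all the matrix products computed so far. The matrices $\Pi^\perp W^\alpha\Pi^\perp$ then keep their Gaussian law [14]. So there is a copy $\tilde U$ of $U$, independent of the conditioning, that agrees with $U$ on the range of $\Pi^\perp$. With probability tending to one the operator norms are bounded, and then $|U(x)-\tilde U(x)|\le C\sqrt N|\Pi x|$.

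The $\mu$ mean of $|\Pi x|^2$ is at most $3(k+1)$. Hence the set

$$\mathcal E=\{|\Pi x|\le\eta\sqrt N,\ |R_{xx}-T\chi|\le\eta\}$$

has $\mu(\mathcal E)\to1$. Restricting (8) to $\mathcal E$ shows that $T/N$ times its logarithm is at least

$$P(q,\chi)+\frac TN\ln Y_{\mathcal E}-O(\eta)-o(1),\qquad Y_{\mathcal E}=\int_{\mathcal E}e^{\beta\tilde U(x)-N\beta^2B(R_{xx})/4}\,d\mu .\tag{9}$$

Let $Y$ be the same integral without the restriction. It is the likelihood ratio of the model in which a sample $x^*$ of $\mu$ is planted in the Gaussian matrices. We apply Theorem 1.1 of Chen, Mourrat and Xia [18] to this model. It assumes that $|x^*|=O(\sqrt N)$, that the free energy concentrates locally uniformly in the parameters, and that the free energy of the linear Gaussian channel converges to a $C^1$ function. In our normalization its conclusion is

$$\lim_N\frac1N\,\mathbb E\,Y\ln Y=\sup_{r\succeq0}\ \inf_{\rho\succeq0}\big[\psi(\rho)-\tfrac12r\cdot\rho+\tfrac14B(r)\big].$$

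The hypotheses hold for almost every sequence of conditionings. The $x_i^*$ are independent and bounded, so Gaussian concentration and bounded differences apply. The empirical law of the $h_i$ converges, so the linear channel has limit $\psi$. Choosing $\rho=Lr$ bounds the right side by $\sup\Delta=0$.

Thus the planted law $\mathbb P^*=Y\,\mathbb P$ has relative entropy $o(N)$. We also have $\mathbb P^*(Y\le\frac14)\le\frac14$ and $\mathbb E^*[1-Y_{\mathcal E}/Y]=\mu(\mathcal E^c)\to0$. So $\mathbb P^*(Y_{\mathcal E}\ge\frac18)\ge\frac12$ for large $N$. The entropy inequality gives $\mathbb P(Y_{\mathcal E}\ge\frac18)\ge e^{-o(N)}$. Gaussian concentration then gives $\ln Y_{\mathcal E}\ge-o(N)$ with probability tending to one. Using (9) and concentration of the free energy, and letting $\eta\to0$, proves (ii).

We now turn to Theorem 1. Every solution has $q\neq0$, since $m(He,\Lambda)\ne0$. Integration by parts gives

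$$\gamma\chi=\mathbb E\,z\,m^{\mathsf T},\tag{10}$$

and Bessel's inequality then gives $\chi\gamma\chi\preceq q$. Since $D^2(\operatorname{tr}q)I\preceq\gamma\preceq I$, we obtain $\|\chi\|\le1/D$ and $\|\Lambda\|\le3/D$ at all $H$ and $T$.

Suppose that RSB fails along a sequence $T_n\to0$. By the Proposition there are solutions obeying (6), and taking $r=I$ gives $\mathbb E\operatorname{tr}X^2\le3$. Pass to a subsequence on which $(q,\chi)$ converges. Since $\operatorname{tr}q=1-T\operatorname{tr}\chi$, the limit has $\operatorname{tr}q=1$ and $\gamma=aq+D^2I\succ0$.

For almost every $h$, the magnetization tends to the maximizer $m_0(h)$ of $h\cdot S+\frac12S\cdot\Lambda S$ on the sphere. As $X=\nabla m$, the bound on $\mathbb E\operatorname{tr}X^2$ shows that $m_0$ has a locally square integrable weak gradient.

This forces $\Lambda$ to be a multiple of $I$. Otherwise its top eigenspace $V$ has dimension one or two. By symmetry the projection of $m_0$ on $V$ points along the projection $h_V$ of $h$, and its length exceeds $\frac12$ for small $h$. If $\dim V=1$, then $m_0$ jumps across a plane. If $\dim V=2$, then $|\nabla m_0|\ge1/(2|h_V|)$, which is not square integrable. Both cases are excluded.

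Because $a>0$, the limiting $\chi$ is also a multiple of $I$. Moreover $m_0=h/|h|$, so (2) and (10) give

$$q=\mathbb E\frac{hh^{\mathsf T}}{|h|^2},\qquad\chi=\mathbb E\Big[\frac I{|h|}-\frac{hh^{\mathsf T}}{|h|^3}\Big].$$

We show that this is impossible when $H>0$. Let $w_s=\mathbb Ee^{-s|h|^2/2}$ and $b_s=(I+s\gamma)^{-1}He$. For $k=2,3$,

$$\mathbb E\frac{hh^{\mathsf T}}{|h|^k}=C_k\int_0^\infty s^{k/2-1}w_s\big[\gamma(I+s\gamma)^{-1}+b_sb_s^{\mathsf T}\big]ds,\tag{11}$$

with $C_2=\frac12$ and $C_3>0$. The matrices $q$ and $\gamma$ have a common eigenbasis. In that basis the off-diagonal entries of (11) with $k=2$ must vanish, so $e$ is a basis direction. Label it 3.

If $\gamma_3<\gamma_1$, then (11) gives

$$q_1-q_3<\frac{\gamma_1-\gamma_3}2\int_0^\infty\frac{w_s\,ds}{1+s\gamma_1}=(\gamma_1-\gamma_3)\frac{q_1}{\gamma_1}\le\frac{\gamma_1-\gamma_3}a=q_1-q_3,$$

which is absurd. So $\gamma_3\ge\gamma_1$. Then (11) with $k=3$ gives $\chi_3<\chi_1$. This contradiction proves Theorem 1.

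For Theorem 2 we first identify the solution at high field. From now on, constants may depend on $D$, and estimates as $H\to\infty$ are uniform in $T\le1$.

Let $S_0$ maximize $h\cdot S+\frac12S\cdot\Lambda S$, so that $h+\Lambda S_0=\nu S_0$ for a scalar $\nu$. The loss at any other unit vector $S$ is exactly $\frac12(S-S_0)\cdot(\nu-\Lambda)(S-S_0)$. For $|h|\ge4\|\Lambda\|$, the matrix $\nu-\Lambda$ lies between $|h|/2$ and $3|h|/2$. Under $dS$ the variable $|S-S_0|^2$ is uniform on $[0,4]$. Consequently

$$\langle|S-S_0|^2\rangle\le\frac{CT}{|h|},\qquad\operatorname{tr}X\le\frac C{|h|},\qquad\Big|S_0-\frac h{|h|}\Big|\le\frac{C\|\Lambda\|}{|h|}.\tag{12}$$

In particular $\mathbb E\langle|S-e|^2\rangle=O(1/H)$ whenever $\gamma\preceq2I$ and $\|\Lambda\|\le3/D$.

On the part of this set where $\gamma\succeq D^2I/2$, all second derivatives of $F(\gamma,\Lambda)=\mathbb Ef$ are $O(H^{-1/2})$. To see this, write

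$$2\nabla_\gamma F=\mathbb EX=\gamma^{-1}\mathbb Ez(m-e)^{\mathsf T},\qquad2\nabla_\Lambda F=ee^{\mathsf T}+\mathbb E\langle SS^{\mathsf T}-ee^{\mathsf T}\rangle .$$

A further $\gamma$ derivative can be put on the Gaussian weight, and Cauchy-Schwarz applies. The second $\Lambda$ derivative in a direction $\delta$ is $\frac\beta4\mathbb E\operatorname{Var}(S\cdot\delta S)\le\|\delta\|^2\operatorname{tr}\mathbb EX=O(H^{-1/2})\|\delta\|^2$.

For large $H$, the right sides of (2) therefore define a contraction of the convex set

$$\{q,\chi\succeq0,\ \tfrac34\le\operatorname{tr}q\le1,\ \operatorname{tr}\chi\le1\}$$

into itself. The same estimates show that this set contains every solution. So the solution is unique, and $\chi=O(H^{-1/2})$. By symmetry it is *axial*, meaning that each matrix has the form $\operatorname{diag}(q_\perp,q_\perp,q_\parallel)$.

This solution also bounds $\Phi_{RS}$. Write any $Q\in\mathcal Q$ as $q+T\chi+\delta$, with $\delta$ traceless. In (1) use the trial matrix

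$$q'=q+(1-T)\delta=Tq+(1-T)(Q-T\chi).$$

It satisfies $D^2I/2\preceq Lq'\preceq2I$ and $\beta(Q-q')=\chi+\delta$. Solutions are critical points of $P$, so

$$P(q',\chi+\delta)-P(q,\chi)\le-\Big(\frac{1-T}2+\frac T4\Big)a|\delta|^2+O(H^{-1/2})|\delta|^2\le0 .$$

Thus $\Phi_{RS}\le P(q,\chi)$. By the Proposition, there is replica symmetry if $r=G(Lr)$ has only the zero solution, and RSB if (6) fails.

If $T>H^{-3}$ the first alternative holds. Any fixed point has $r\preceq\chi$, so $\rho=Lr\preceq\Lambda$. The event $|y|\le H/2$ has probability at most $e^{-cH^2}$, and $\|X_{s\rho}\|\le\beta<H^3$ on it. Outside this event (12) applies. Hence $\mathbb E\operatorname{tr}X_{s\rho}^2=o(1)$, and (5) gives $\operatorname{tr}r\le o(1)\operatorname{tr}r$.

Assume from here on that $T\le H^{-3}$. Equations (10) and (12) first give $\chi=O(1/H)$, so $\Lambda=O(1/H)$. Using (12) again gives $m=e+z_\perp/H+O(H^{-2})$ in $L^2$. Therefore

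$$\chi_\perp=H^{-1}+O(H^{-2}),\qquad\chi_\parallel=O(H^{-2}),\qquad\gamma_\perp=D^2+O(H^{-2}),$$

$$\gamma_\parallel=\operatorname{tr}q-2aq_\perp=1-2aD^2H^{-2}+O(H^{-3}).\tag{13}$$

The reaction term thus creates an easy plane, of strength $\Lambda_\perp-\Lambda_\parallel=(a+o(1))/H$.

The main estimate concerns axial $\rho=Lr$ with $r\succeq0$ and $\|\rho\|=o(1/H)$. At the point $y$, label the radial, azimuthal and longitudinal directions about $e$ by 1, 2, 3. By reflection symmetry the entries 12 and 23 of $X_\rho$ vanish. We claim that

$$\mathbb E(X_\rho)_{22}^2\le(1+o(1))\frac{2\lambda}{1+D^2}+o(1),\tag{14}$$

with equality when $\rho=0$, and that every other entry has mean square $o(1)$.

We first bound the density $n_\rho$ of $y$. Let $g_\sigma$ denote the centered Gaussian density of covariance $\sigma$. For $\rho\ne0$, the density of $y$ given $h$ is

$$g_{T\rho}(y-h)\,e^{\beta[f(y,\Lambda-\rho)-f(h,\Lambda)]}.$$

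Jensen's inequality gives $f(h,\Lambda)-f(y,\Lambda-\rho)\ge(h-y)\cdot m_\rho+\frac12m_\rho\cdot\rho m_\rho$. Completing the square and integrating over $h$, we get

$$n_\rho(y)\le g_{\gamma+T\rho}\big(y-He-\rho\,m_\rho(y)\big).\tag{15}$$

By (12), the region $|y|>H/2$ contributes $o(1)$ to all the mean squares. In the ball $|y|\le H/2$ we have $n_\rho\le e^{-cH^2}$. A term is therefore *negligible* if the Lebesgue integral of its absolute value over the ball is bounded by a power of $H$, uniformly in $T$.

Put $b=|y_\perp|$, $u=e\cdot S$, $w=\sqrt{1-u^2}$ and $t=\beta bw$. The easy plane strength of $\Lambda-\rho$ is $\kappa=(a+o(1))/H$. Under $\mu_{y,\Lambda-\rho}$ the variable $u\in[-1,1]$ has density proportional to $e^{-V}$, where

$$V=-\beta y_3u+\tfrac12\beta\kappa u^2-\ln I_0(t).$$

Let $A=I_1/I_0$. In terms of the positive zeros $j_n$ of the Bessel function $J_0$, we have $A(t)=\sum_n2t/(t^2+j_n^2)$. Hence $A-tA'>0$. The expansions at $0$ and $\infty$ then give

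$$A-tA'\ge cA^3,\qquad0\le A'\le\frac C{1+t^2},\qquad1-A\le\frac Ct .$$

It follows that

$$V''=\beta\kappa+\frac{\beta b}{w^3}(A-u^2tA')\ge\beta\big[\kappa+cb(A/w)^3\big].$$

The Brascamp-Lieb inequality $\operatorname{Var}\phi\le\langle\phi'^2/V''\rangle$ [19] gives $X_{33}\le1/\kappa$. Conditioning on $u$ gives

$$X_{11}=\beta\langle w^2A'\rangle+\beta\operatorname{Var}(wA).$$

The first term is at most $C\min(\beta,T/b^2)$. For the second we use $|d(wA)/du|\le2A/w$ and $\kappa+cb(A/w)^3\ge\kappa^{1/3}(cb)^{2/3}(A/w)^2$. Brascamp-Lieb then bounds it by $C\kappa^{-1/3}b^{-2/3}$. The squares of all these bounds are negligible. So is $X_{13}^2\le X_{11}X_{33}$.

Axial symmetry gives $X_{22}=m_1/b\le\beta$, where $m_1=\langle wA\rangle$. Let $u_0$ be the point of $[-1,1]$ nearest to $y_3/\kappa$, and let $w_0=\sqrt{1-u_0^2}$. The function $E(S)=y\cdot S-\kappa u^2/2$ obeys

$$E(S)\le\max E+b-\tfrac12\kappa(u-u_0)^2 .$$

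In the ball we also have

$$\langle E\rangle\ge T\ln\int e^{\beta E}dS\ge\max E-C\sqrt T,$$

by integrating over a cap of radius $T/H$ about the maximizer. Hence $\langle(u-u_0)^2\rangle\le CH(b+\sqrt T)$. Since $|w-w_0|^2\le2|u-u_0|$, this yields

$$|m_1-w_0|\le\frac{CT}b+C\big[H(b+\sqrt T)\big]^{1/4}.$$

Therefore $\int_T^1|m_1^2-w_0^2|\,db/b=O(H^{1/4})$. Up to negligible terms,

$$X_{22}^2=\frac{w_0^2}{b^2}\,\mathbf 1_{\{T<b<1\}} .$$

This is the response of an XY spin, and it vanishes unless $|y_3|<\kappa$.

On that set, (15) gives $n_\rho(y)\le(1+o(1))\,n_0(y_3e)$. For $\rho=0$, replacing $n_0(y)$ by $n_0(y_3e)$ makes a negligible error, because their ratio is $e^{-b^2/2\gamma_\perp}$. The remaining integral is

$$\frac{\kappa\ln\beta}{\gamma_\perp}\int_{-1}^1(1-u^2)\frac{e^{-(H-\kappa u)^2/2\gamma_\parallel}}{\sqrt{2\pi\gamma_\parallel}}\,du=(1+o(1))\frac{a\ln\beta}{D^2H}\,\frac{e^{-H^2/2-aD^2}}{\sqrt{2\pi}}\int_{-1}^1(1-u^2)e^{au}du,$$

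where we used (13). The last integral equals $4(a\cosh a-\sinh a)/a^3$. Comparison with (3) proves the claim.

Suppose $\lambda\ge1+\varepsilon$, and take $r=\operatorname{diag}(1,1,0)$. Then $(Lr)_\perp=1+D^2$ and $B(r)=2(1+D^2)$. The left side of (6) is at least $(1+D^2)^2\,\mathbb EX_{22}^2$. By (14) this exceeds $B(r)$ for large $H$, so there is RSB.

Suppose instead $\lambda\le1-\varepsilon$. Iterating $r\mapsto G(Lr)$ from $\chi$ gives a decreasing sequence of axial matrices. Its limit $r$ is the largest fixed point, and $r\preceq G(\Lambda)$.

At $\rho=\Lambda$ the reaction term vanishes, so $\operatorname{tr}X_\Lambda\ge2\ell(\beta|y|)/|y|$. Thus $\mathbb E\operatorname{tr}X_\Lambda\ge(2-o(1))/H$, and (5) and (13) give $\operatorname{tr}G(\Lambda)=o(1/H)$. So (14) applies to $s\rho$, where $\rho=Lr$ and $0\le s\le1$. We have $\rho_\perp\le\frac12(1+D^2)\operatorname{tr}r$ and $\|\rho\|\le\operatorname{tr}r$. The trace of (5) now gives

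$$\operatorname{tr}r\le(\lambda+o(1))\operatorname{tr}r .$$

Hence $r=0$, and Theorem 2 is proved.

We come finally to $D=1$. Here $Lr=(\operatorname{tr}r)I$, so the reaction term is a constant and (2) reduces to the first equation in (4), with $v=\operatorname{tr}q$. That equation has a solution by continuity. Condition (6) becomes $\mathbb E\operatorname{tr}X^2\le1$, which is the inequality in (4). The function in (1) does not depend on $Q$, so every solution has $P\ge\Phi_{RS}$.

It remains to show that (6) implies $\Delta\le0$. By (5) it is enough that $\mathbb E\operatorname{tr}X_{sI}^2$ be nonincreasing in $s$, for then $\operatorname{tr}G(sI)\le s$. Lopatto uses a similar monotonicity, in part of the phase diagram, for Ising spins [3]. For Heisenberg spins it follows from a pointwise inequality.

Let $\Sigma$ and $k_3$ be the covariance and third cumulant tensor of the spin given $y$, and put $t=\beta|y|$. By Itô's formula, the drift of $\operatorname{tr}\Sigma^2$ in the time $\beta s$ is $|k_3|^2-2\operatorname{tr}\Sigma^3$. Define

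$$\sigma_p=\sum_{n\ge1}\Big(\frac2{t^2+n^2\pi^2}\Big)^p .$$

Then $\ell=t\sigma_1$ and $\sigma_p'=-pt\sigma_{p+1}$. The eigenvalues of $\Sigma$ are $\sigma_1,\sigma_1,\ell'$. Since $t^2\sigma_3\le2\sigma_2$,

$$|k_3|^2=\ell''^2+6\sigma_1'^2=t^2(3\sigma_2-2t^2\sigma_3)^2+6t^2\sigma_2^2\le15t^2\sigma_2^2 .$$

We use Lazarević's inequality $\sinh^3t\ge t^3\cosh t$. It holds because the derivative of $\sinh t/\cosh^{1/3}t$ is $\frac23\cosh^{2/3}t+\frac13\cosh^{-4/3}t\ge1$. With $\xi=t\ell=t^2\sigma_1$, it reads $t^2\ell'\ge\xi/(1+\xi)$. Therefore

$$\frac{t^2\sigma_2}{\sigma_1}=1-\frac{t^2\ell'}\xi\le\frac\xi{1+\xi}\le\frac{\sqrt\xi}2 .$$

This gives $t^2\sigma_2^2\le\sigma_1^3/4$, and so

$$|k_3|^2\le\tfrac{15}4\sigma_1^3<2\operatorname{tr}\Sigma^3 .$$

The drift is negative, which proves the equivalence in Theorem 3.

For the last assertions, note that $t^2\ell'\le1$ and $\ell'\le\operatorname{tr}\Sigma=1-\ell^2$. Hence

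$$\operatorname{tr}X^2=\frac{t^2\ell'^2+2\ell^2}{|h|^2}\le\frac2{|h|^2},$$

with equality in the limit $T\to0$. The Laplace representation used in (11) gives

$$\mathbb E|h|^{-2}=\frac1v\int_0^1e^{-H^2(1-s^2)/2v}ds\le\frac2{H^2}.$$

So (4) holds at every temperature if $H\ge2$. As $T\to0$, every solution has $v=1-T\operatorname{tr}\chi\to1$. Dominated convergence then gives $\mathbb E\operatorname{tr}X^2\to2\int_0^1e^{-H^2(1-s^2)/2}ds$, which is strictly decreasing in $H$. This completes the proof.

Some limits of these results should be stated. They concern equilibrium in the infinite range model. They do not settle the droplet question in three dimensions, and they do not describe torque relaxation or the form of the RSB. For $0<D<J$ we have not shown that the replicon condition (6) is sufficient by itself. At intermediate fields the boundary is given only implicitly, by the Proposition. The estimates in Theorem 2 are not uniform as $D$ tends to $0$ or $J$.

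In conclusion, the survival of spin glass order under strong fields, inferred in Ref. [6] from torque data up to 7 T, holds at every field in the mean field DM model with $0<D<J$. The transition temperature falls as a double exponential of $H^2$. At high field the instability is carried by the azimuthal response of rare spins confined to an easy plane, while the mean square longitudinal susceptibility tends to zero. This is consistent with the observation in Ref. [6] that the onset appears in the torque and is hard to see in the magnetization. At $D=J$ the easy plane disappears, and the ordered phase ends at a finite field.
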